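\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The boundary genus of Bing doubles from a single cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston and Van Cott proved that if the $n$th iterated Bing double of a knot $K$ is concordant to a boundary link, then each of the disjoint Seifert surfaces for that link has genus at least $2^n|\nu(K)|$. Here $\nu$ can be half the signature or the Ozsv\'ath-Szab\'o invariant $\tau$. We give a short proof, in which covering link calculus is replaced by one unbranched cover that never has to be identified.
\end{abstract}

\maketitle

\section{Introduction}

Bing doubling~\cite{bing} replaces a knot $K\subset S^3$ by two clasped unknots lying in a tubular neighborhood of $K$. Doubling every component $n$ times in succession, always without twisting, gives a link $B_n(K)$ with $2^n$ components.

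Many classical concordance invariants vanish on Bing doubles~\cite{cim}, yet the concordance class of $B_n(K)$ retains much information about $K$. Cha~\cite{cha} recovered the signature function of $K$ from it. Cha-Livingston-Ruberman~\cite{clr} (for $n=1$) and Cha-Kim~\cite{ck} (for all $n$) used branched covers to show that $K$ is algebraically slice whenever $B_n(K)$ is slice, and Van Cott~\cite{vc} shortened the argument. Livingston and Van Cott~\cite{lv} then turned this method into a genus bound.

To state their theorem, let $\nu$ be a knot invariant that is additive under connected sum and satisfies $\nu(K^r)=\nu(K)$, where $K^r$ is the reverse of $K$. Suppose also that $|\nu(K)|\le\genus(F)$ whenever $(S^3,K)=\partial(W,F)$ with $W$ a $\zz_{(2)}$--homology ball. Half the signature is such an invariant, and so is $\tau$ in the smooth category; see~\cite{lv}.

\begin{theorem}[Livingston-Van Cott]\label{mainthm}
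Suppose that $B_n(K)$ is concordant to a link $J=(J_1,\ldots,J_{2^n})$ whose components bound disjoint Seifert surfaces $F_1,\ldots,F_{2^n}$ in $S^3$. Then $\genus(F_i)\ge 2^n|\nu(K)|$ for every $i$.
\end{theorem}

The proof in~\cite{lv}, the only one we know of, climbs a tower of double branched covers. Two covering theorems, established from link diagrams, identify the link at each stage. Binary trees record the steps, and further lemmas carry the concordance up the tower.

Our proof identifies no covering links. One component of $B_n(K)$ cobounds a planar surface with $2^n$ longitudes of $K$. The other components form an unlink, and any two of the longitudes are joined in the surface by an arc that winds nontrivially around this unlink (Section~\ref{planarsection}). Since free groups are residually $2$--groups, some finite $2$--group cover puts all the longitudes in different sheets. A surface bounding them in different sheets gives a surface of the same genus bounding their connected sum (Section~\ref{coversection}), and the theorem follows (Section~\ref{concordances}). Beyond textbook topology, we use only this residual property of free groups.

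Several ingredients come from earlier work. The planar surface is built from the pair of pants in Cimasoni's proof that Bing doubles are boundary links~\cite[Proposition 1.1]{cim}, whose iteration is noted in~\cite{lv}. Cha~\cite{cha} used towers of unbranched $p$--covers to compute Witt class invariants of Bing doubles. The goal of bounding a sum of $2^n$ copies of $K$ and $K^r$ in a homology ball is taken from~\cite{lv}. What we add is the observation that it suffices to separate the boundary circles of the planar surface.

\vskip.1in
\noindent{\bf Note on coefficients and categories\ } All homology and cohomology is taken with coefficients in $\ff_2=\zz/2\zz$. A compact manifold is $\zz_{(2)}$--acyclic exactly when it is $\ff_2$--acyclic, by the universal coefficient theorem. The proof is the same in the smooth and the locally flat categories. In the latter, normal bundles and general position are provided by~\cite[Chapter 9]{fq}.

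\section{Planar surfaces for iterated Bing doubles}\label{planarsection}

Write $N(K)$ for a closed tubular neighborhood of $K$. Longitudes are always zero-framed, and a loop is \emph{essential} if it is not null-homotopic. Realize the Borromean rings as the three ellipses
\begin{align*}
C&=\{z=0,\ x^2/4+y^2=1\},\\
D&=\{x=0,\ y^2/4+z^2=1\},\\
\alpha&=\{y=0,\ z^2/4+x^2=1\}.
\end{align*}
Identify the exterior of $\alpha$ with $N=N(K)$ so that meridians of $\alpha$ become longitudes of $K$, and longitudes of $\alpha$ become meridians of $K$. The image of $C\cup D$ is the Bing double of $K$. Its components are exchanged by an isotopy of $N$, so either one may be called $C$. With $B_0(K)=K$, we have
\[
B_n(K)=B_{n-1}(C)\cup B_{n-1}(D)\subset N(C)\cup N(D)\subset N .
\]
We use three facts about $C\cup D$.
\begin{enumerate}
\item[(B1)] $D$ bounds a disk $\Delta\subset\inte N$.
\item[(B2)] There is a pair of pants $S\subset N-D$ bounded by $C$ and two longitudes on $\partial N$. These longitudes are joined by an arc in $S$ that meets $\Delta$ once, transversely.
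\item[(B3)] If $K$ is unknotted, then $C\cup D$ is an unlink, and a meridian of $N$ represents the commutator of the two standard generators of $\pi_1(S^3-(C\cup D))$.
\end{enumerate}
For (B1), take the flat disk bounded by $D$, which misses $\alpha$. For (B2), take the flat disk bounded by $C$, which misses $D$ and is punctured by $\alpha$ at $(\pm1,0,0)$; the arc runs along the $x$--axis. Fact (B3) is the familiar description of one Borromean ring as a commutator in the complement of the other two. It has the following well-known consequence.

\begin{lemma}\label{unknot}
If $U$ is an unknot, then $B_n(U)$ is an unlink, and a meridian of $N(U)$ is essential in $S^3-B_n(U)$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n>0$, (B3) and induction show that $B_n(U)$ is the split union of the unlinks $B_{n-1}(C)$ and $B_{n-1}(D)$. Its group is the free product of their groups. The meridian is the commutator of a nontrivial element of one factor with a nontrivial element of the other, so it is nontrivial.
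\end{proof}

\begin{lemma}\label{planar}
Let $L_1$ be any component of $B_n(K)\subset N$, and let $L'=B_n(K)-L_1$.
\begin{enumerate}
\item[(a)] $L'$ is an unlink contained in a $3$--ball in $\inte N$.
\item[(b)] There is a connected planar surface $P\subset N-L'$, bounded by $L_1$ and $2^n$ longitudes $\ell_1,\ldots,\ell_{2^n}$ on $\partial N$, with the following property. For $j\ne k$ there is an arc $\gamma_{jk}\subset P$ from $\ell_j$ to $\ell_k$ which, when closed up by any path in $S^3-\inte N$, is essential in $S^3-L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=0$ the link $L'$ is empty and $P$ is an annulus. Let $n>0$, and name $C$ and $D$ so that $L_1\subset N(C)$. Then
\[
L'=L''\cup B_{n-1}(D),\qquad\text{where } L''=B_{n-1}(C)-L_1 .
\]
By induction the lemma holds for $B_{n-1}(C)\subset N(C)$. Call the resulting surface $P''$.

(a) By Lemma~\ref{unknot}, $B_{n-1}(D)$ is an unlink, and it lies in a ball neighborhood of $\Delta\cup N(D)$. The unlink $L''$ lies in a ball in $\inte N(C)$, which can be shrunk off the first ball by an isotopy supported in $N(C)$. So $L'$ is a split union in $N$ of two unlinks, each contained in a ball.

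(b) Capping the two longitudes in $\partial S$ with parallel Seifert surfaces for $K$ gives a Seifert surface for $C$. Hence $S$ meets $\partial N(C)$ in a longitude. Attach a parallel copy of $S-\inte N(C)$ to each of the $2^{n-1}$ longitudes in $\partial P''$. The result is a connected planar surface $P\subset N-L'$ with the required boundary. There are two cases for $\gamma_{jk}$.

Suppose that $\ell_j$ and $\ell_k$ lie on the same copy of $S$. Use the arc from (B2). When closed up outside $N$, it misses $N(D)$ and has linking number $\pm1$ with $D$. Since $D$ is unknotted, this loop is homotopic in the exterior of $D$ to a meridian of $N(D)$. By Lemma~\ref{unknot} it is essential in $S^3-B_{n-1}(D)$, and hence in $S^3-L'$.

Suppose instead that they lie on different copies of $S$. Take the arc in $P''$ provided by induction between these two copies, and extend it across them to $\ell_j$ and $\ell_k$. Both extensions and the closing path lie in $S^3-\inte N(C)$. By induction the loop is essential in $S^3-L''$, and hence in $S^3-L'$.
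\end{proof}

\section{Covers and homology balls}\label{coversection}

We use the following form of Iwasawa's theorem~\cite{iwasawa}: \emph{given finitely many nontrivial elements of a finitely generated free group, there is a homomorphism to a finite $2$--group that kills none of them.} (One can embed the free group in the level two congruence subgroup of $SL_2(\zz)$ and reduce modulo a large power of $2$.)

The next lemma is standard; part (b) is a form of Stallings' theorem~\cite{stallings}. We include the proof. Spaces are connected and have the homotopy type of CW complexes.

\begin{lemma}\label{cover}
Let $Q$ be a finite $2$--group, and suppose that $H_2(Y)=0$.
\begin{enumerate}
\item[(a)] Every regular cover $\widetilde Y\to Y$ with group $Q$ has $H_2(\widetilde Y)=0$.
\item[(b)] If $f\co X\to Y$ induces an isomorphism on $H_1$, then every homomorphism $\phi\co\pi_1(X)\to Q$ equals $\psi f_*$ for some homomorphism $\psi\co\pi_1(Y)\to Q$.
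\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cover is a composition of double covers. For a double cover, the transfer sequence $H_2(Y)\to H_2(\widetilde Y)\to H_2(Y)$ is exact~\cite[Section 2.B]{hatcher}.

(b) Induct on the order of $Q$, the trivial group being clear. Let $T\subset Q$ be a central subgroup of order two. By induction, the reduction of $\phi$ modulo $T$ factors through some $\bar\psi\co\pi_1(Y)\to Q/T$. The obstruction to lifting $\bar\psi$ to $Q$ lies in $H^2(\pi_1(Y))\subset H^2(Y)=0$, so there is a lift $\psi_0$. Now $\phi$ and $\psi_0f_*$ differ by a homomorphism $\pi_1(X)\to T$. Since $f^*$ is onto on $H^1$, this difference is $\epsilon f_*$ for some $\epsilon\co\pi_1(Y)\to T$. Take $\psi$ to be the pointwise product $\epsilon\psi_0$.
\end{proof}

\begin{lemma}\label{ball}
Let $Y$ be a compact connected oriented $4$--manifold with $H_2(Y)=0$ whose boundary components are $3$--spheres. Let $G\subset Y$ be a connected oriented properly embedded surface whose boundary circles $K_1,\ldots,K_r$, $r\ge1$, lie in $r$ different boundary spheres. Then $K_1\#\cdots\#K_r$ bounds a surface of genus $\genus(G)$ in a $\zz_{(2)}$--homology ball.
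\end{lemma}

\begin{proof}
Fill each boundary sphere with a $4$--ball, giving a closed manifold $\widehat Y$ with $H_2(\widehat Y)=0$. Join $K_1$ to each other $K_j$ by disjoint arcs in $G$. The $r$ balls that meet $G$, together with tubular neighborhoods of the arcs, form a single $4$--ball $O$. The surface $G_0=G-\inte O$ has the same genus as $G$, since each arc joins different boundary circles. Its boundary, in the $3$--sphere $\partial(\widehat Y-\inte O)$, is $K_1\#\cdots\#K_r$.

Let $d=\dim H_1(\widehat Y)$, so that $\chi(\widehat Y)=2-2d$. Represent a basis of $H_1(\widehat Y)$ by $d$ disjoint circles, which miss $O\cup G_0$ by general position, and perform surgery on them. Each surgery raises $\chi$ by $2$, so the resulting manifold $\Sigma$ has $H_1(\Sigma)=0$ and $\chi(\Sigma)=2$. Poincar\'e duality gives $H_3(\Sigma)=0$, and then $H_2(\Sigma)=0$. Thus $\Sigma-\inte O$ is a $\zz_{(2)}$--homology ball containing $G_0$.
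\end{proof}

\section{Concordances}\label{concordances}

\begin{proof}[\bf Proof of Theorem~\ref{mainthm}]
Since Lemma~\ref{planar} applies to any component, we may take $i=1$. Let $L_1$ be the component of $B_n(K)$ corresponding to $J_1$, and let $L'$, $P$, $\ell_j$ and $\gamma_{jk}$ be as in that lemma. Put $J'=J-J_1$ and $m=2^n-1$.

\smallskip
\emph{The $4$--manifold.} Regard $B^4$ as a collar $S^3\times[0,1]$ together with an inner ball. Place the concordance in the collar, with $B_n(K)$ in $\partial B^4$ and $J$ in the boundary of the inner ball. The link $J'$ is concordant to the unlink $L'$, so it bounds disjoint disks in the inner ball. With the concordance from $L'$ to $J'$, these form slice disks for $L'$ in $B^4$. Let $V$ be their exterior. By Alexander duality, $H_2(V)=0$ and the meridians form a basis of $H_1(V)$.

The boundary of $V$ is $0$--surgery on $L'$. By Lemma~\ref{planar}(a), this surgery replaces a ball in $\inte N$ by a punctured $\#^m(S^1\times S^2)$. Attach $3$--handles to $V$ along the $m$ spheres $\mathrm{pt}\times S^2$, which restores the ball, and call the result $Z$. Then $\partial Z=S^3$, and nothing outside $\inte N$ has changed, so each $\ell_j\subset\partial Z$ is still a copy of $K$. Attaching $3$--handles preserves $H_1$ and can only decrease $H_2$. Hence $H_2(Z)=0$, and the inclusion into $Z$ of the exterior $X\subset S^3$ of $L'$ is an isomorphism on $H_1$.

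\smallskip
\emph{The surface.} Let $A_1$ be the annulus of the concordance from $L_1$ to $J_1$. The union $P\cup A_1\cup F_1$ is embedded in $V$. Round its corners and push its interior off $\partial V$. This gives a connected orientable surface $G$, properly embedded in $Z$, with
\[
\partial G=\ell_1\cup\cdots\cup\ell_{2^n}\qquad\text{and}\qquad\genus(G)=\genus(F_1).
\]

\smallskip
\emph{The cover.} Close up each arc $\gamma_{jk}$ by a path $\delta_{jk}$ in $S^3-\inte N$. By Lemma~\ref{planar}, these finitely many loops are nontrivial in the free group $\pi_1(X)$. Choose a homomorphism from $\pi_1(X)$ onto a finite $2$--group $Q$ that kills none of them. By Lemma~\ref{cover}(b) it extends to $\psi\co\pi_1(Z)\to Q$. Let $\widetilde Z$ be the cover corresponding to $\ker\psi$. By Lemma~\ref{cover}(a), $H_2(\widetilde Z)=0$. The boundary of $\widetilde Z$ is a union of spheres, each mapping to $\partial Z$ by an orientation-preserving homeomorphism.

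\smallskip
\emph{The surface lifts.} Let $X'\subset Z$ be the exterior of $J'$ in the boundary of the inner ball. The Pontryagin-Thom construction on $F_2,\ldots,F_{2^n}$ gives a map from $X'$ to a wedge $R$ of $m$ circles. This map is an isomorphism on $H_1$ and is constant on $F_1$. Since $H_2(R)=0$, Lemma~\ref{cover}(b) shows that the restriction of $\psi$ to $\pi_1(X')$ factors through $\pi_1(R)$. Therefore $\psi$ kills every loop in $F_1$. It also kills the $\ell_j$, which lie in the sphere $\partial Z$. As $P\cup A_1$ is planar, these loops normally generate $\pi_1(G)$. So $G$ lifts homeomorphically to a surface $\widetilde G\subset\widetilde Z$.

\smallskip
\emph{The longitudes are separated.} Suppose that the boundary circles of $\widetilde G$ over $\ell_j$ and $\ell_k$, $j\ne k$, lay in the same boundary sphere. Then the lift of $\gamma_{jk}$ to $\widetilde G$ and the lift of $\delta_{jk}$ to that sphere would have the same endpoints. The loop $\gamma_{jk}\cup\delta_{jk}$ would thus lie in $\ker\psi$, contrary to our choice.

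\smallskip
So the $2^n$ boundary circles of $\widetilde G$ lie in different spheres. Once $\widetilde G$ is oriented, each is a copy of $K$ or $K^r$. By Lemma~\ref{ball}, their connected sum bounds a surface of genus $\genus(F_1)$ in a $\zz_{(2)}$--homology ball. The value of $\nu$ on this sum is $2^n\nu(K)$, and so $\genus(F_1)\ge2^n|\nu(K)|$.
\end{proof}

\section{Conclusion}

The surfaces $F_2,\ldots,F_{2^n}$ served only to show that $\psi$ kills the loops in $F_1$. Finite $2$--groups are nilpotent, so the same proof applies to any link $J$ concordant to $B_n(K)$ and any Seifert surface $F_1\subset S^3-J'$ for $J_1$ whose loops lie in every term of the lower central series of $\pi_1(S^3-J')$.

When $K$ has finite concordance order, $\nu(K)=0$ and Theorem~\ref{mainthm} is vacuous. In particular, our argument does not address the problem, posed in~\cite{lv}, of finding the least genus for boundary links concordant to iterated Bing doubles of the figure eight knot.

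\end{document}
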